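# Deciding characteristic formulae with recursion across the linear-time/branching-time spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula is characteristic for a process when model checking it amounts to comparing the system at hand with that process. Aceto, Achilleos, Chalki and Ingólfsdóttir studied how to recognize such formulae in recursion-free logics for the branching-time semantics, and left fixed points and linear-time semantics for future work. We prove that, for every semantics in van Glabbeek's spectrum, it is decidable whether an arbitrary sentence of the modal μ-calculus is characteristic for some finite-state process.

In the decorated-trace preorders, processes with loops have no characteristic formulae in the μ-calculus at all. We therefore extend it with quantifiers over traces and tests. The resulting logic contains characteristic formulae for all finite-state processes in all the semantics, and we prove that its satisfiability problem is decidable. For the linear-time semantics, our recognition procedure accepts every formula of this larger logic. The main tool is a definability theorem for parity games in which the players commit to actions arbitrarily far in advance.

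## 1. Introduction

The linear-time/branching-time spectrum [Gla01] collects the standard ways of comparing processes, from trace inclusion to bisimilarity. Following Hennessy and Milner [HM85], each of these relations has been described by a modal logic. A *characteristic formula* condenses such a description for a single process $p$: its models are exactly the processes related to $p$ [SI94, AILS12]. It thus turns preorder checking into model checking.

The converse question goes back to Boudol and Larsen [BL92]: which model-checking problems are preorder-checking problems? For finite, loop-free processes, the characteristic formulae are the satisfiable and prime ones throughout the spectrum [ADFI19]. Aceto, Achilleos, Chalki and Ingólfsdóttir [AACI25] used this fact to study the complexity of recognizing characteristic formulae in the recursion-free logics for the simulation-based semantics. For bisimilarity, recognition had already been settled for the whole μ-calculus [AAFI20]. Among the directions proposed in [AACI25] are the addition of greatest fixed points and the treatment of linear-time semantics.

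Combining these two directions raises a new difficulty. Modulo trace inclusion, the characteristic formula of $p$ must say that *every* trace of $p$ labels *some* path. If $p$ has a loop, the μ-calculus cannot say this (Proposition 5.2). Lange, Lozes and Vargas Guzmán [LLV14] express the spectrum in a higher-order, higher-dimensional fixed-point logic, but satisfiability is undecidable already in the higher-dimensional μ-calculus [Ott99]. Fahrenberg and Legay [FL20] obtain specification theories for the equivalences in the spectrum by varying the satisfaction relation with the equivalence.

**Our contributions.** We give one logic $\mathcal L$, extending the μ-calculus and closed under Boolean operations, with the following properties.

- Its satisfiability problem is decidable (Theorem 3.1).
- Every finite-state process has characteristic formulae in $\mathcal L$ for every semantics in the spectrum. This holds for the preorder, its converse and the equivalence (Theorem 3.2).
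- For every semantics, one can decide whether a μ-calculus sentence is characteristic for some finite-state process, and construct such a process. For the linear-time semantics, the input may be any formula of $\mathcal L$ (Theorem 3.3).

There is no restriction on the alternation of fixed points. These are decidability results, and we do not determine the exact complexities.

The main new connective says that $\langle w\rangle\varphi$ holds for all words $w$ in a regular language. Over one action, its dual includes the synchronization operator $F\forall$ of Chatterjee and Doyen [CD16], who studied model checking for CTL with such operators. To decide satisfiability, we use games with pebbles that are placed ahead of the play and, with one exception, cannot be withdrawn. This discipline resembles the safety condition for future clocks in [AGG+23]. Our analysis of these games borrows the use of finite types from the composition method [She75], and the summarizing of long parts of a play from pushdown games [Wal01].

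## 2. Preliminaries

### 2.1. Labelled transition systems and behavioural relations

Fix a finite, non-empty set $\mathrm{Act}$ of actions. A *process* is a state of a labelled transition system over $\mathrm{Act}$, of any cardinality. It is *finite* if it has finitely many reachable states, so finite processes may have loops. We write $I(p)$ for the set of initial actions of $p$ and $\mathrm{tr}(p)$ for its set of finite traces. The prefix order on words is $\preceq$. We put $x^{-1}(xw)=w$ and $x^{-1}L=\{w: xw\in L\}$.

**Definition 2.1 (Branching-time semantics).** The preorder $\lesssim_X$ is the largest simulation all of whose pairs $(p,q)$ meet the following constraint.

| $X$ | Constraint |
|---|---|
| simulation, $S=1S$ | none |
| complete simulation, $CS$ | $I(p)=\emptyset$ iff $I(q)=\emptyset$ |
| ready simulation, $RS$ | $I(p)=I(q)$ |
| trace simulation, $TS$ | $\mathrm{tr}(p)=\mathrm{tr}(q)$ |
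| $n$-nested simulation, $nS$, $n\ge2$ | $q\lesssim_{(n-1)S}p$ |

Bisimilarity also counts as a branching-time semantics.

We present most linear-time semantics through deterministic observations, in the spirit of [FGPR13]. A *test* is a pair $t=(D,C)$, where $D\subseteq \mathrm{Act}^*$ is non-empty and prefix-closed and $C(x)\subseteq 2^{\mathrm{Act}}$ for each $x\in D$. The test is *finite* if $D$ is. A process $p$ *passes* $t$ if there are processes $(p_x)_{x\in D}$ such that $p_\varepsilon=p$, $I(p_x)\in C(x)$ for all $x$, and $p_x\xrightarrow{a}p_{xa}$ whenever $xa\in D$.

We code a test by the sets $Q_a=\{x:xa\in D\}$ and $Q_I=\{x\in D: I\in C(x)\}$. *Definable* always means definable in monadic second-order logic (MSO) over the tree $\mathrm{Act}^*$ with successors $x\mapsto xa$.

**Definition 2.2 (Test semantics).** For a family $\mathcal T$ of tests, let $O_{\mathcal T}(p)$ be the set of its members that $p$ passes. Put $p\lesssim_{\mathcal T}q$ iff $O_{\mathcal T}(p)\subseteq O_{\mathcal T}(q)$.

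In the six *decorated-trace* semantics, $D$ is the set of prefixes of a word $w$. Call $\{I: I\cap B=\emptyset\}$, for $B\subseteq\mathrm{Act}$, a *refusal*. We have $C(x)=2^{\mathrm{Act}}$ except as follows:

- *traces:* no exception;
- *completed traces:* $C(w)$ may be $\{\emptyset\}$;
- *failures* and *readiness:* $C(w)$ is a refusal or a singleton, respectively;
- *failure traces* and *ready traces:* every $C(x)$ is a refusal or a singleton, respectively.

*Possible worlds* semantics, $PW$, uses all tests, finite or infinite, with $C(x)=\{\{a:xa\in D\}\}$ for all $x$.

**Definition 2.3 (Futures semantics [Gla01, VM01]).** Let $\sqsubseteq$ be $=$ for *possible futures* and $\subseteq$ for *impossible futures*. Put
$$\mathrm{Fut}(p)=\{(w,L): p\xrightarrow{w}p'\text{ and }\mathrm{tr}(p')\sqsubseteq L\text{ for some }p'\},$$
and $p\lesssim q$ iff $\mathrm{Fut}(p)\subseteq\mathrm{Fut}(q)$.

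By a *linear-time semantics* we mean $PW$, either futures semantics, or the semantics of any definable family of finite tests. The last class includes the decorated-trace semantics. The kernel of $\lesssim_X$ is denoted by $\equiv_X$.

### 2.2. Modal logics

*Trace variables* $P,Q,\dots$ range over subsets of $\mathrm{Act}^*$.

**Definition 2.4.** *State formulae* are given by
$$\varphi::=\mathbf{tt}\mid P\mid Y\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle a\rangle\varphi\mid\mu Y.\varphi\mid \mathsf A_{L,P}\,\varphi .$$
Here $L$ is a regular language, and $Y$ occurs only positively in the body of $\mu Y$. The argument of $\mathsf A_{L,P}$ must be a *sentence*, that is, have no free fixed-point variable.

Given values of the trace variables, state formulae are evaluated at pairs $(p,x)$, where $x$ is the trace performed so far. There is a transition $(p,x)\xrightarrow a(p',xa)$ whenever $p\xrightarrow a p'$, and $P$ holds at $(p,x)$ iff $x\in P$. The μ-calculus connectives have their usual meaning.

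A word $w$ is *admissible* for $(L,P)$ at $x$ if $w\in L$ and $xw\in P$. With $\mathsf E_{L,P}\varphi=\neg\mathsf A_{L,P}\neg\varphi$, the *trace quantifiers* are interpreted by
$$\begin{aligned}(p,x)\models\mathsf A_{L,P}\varphi&\iff (p,x)\models\langle w\rangle\varphi\text{ for every admissible }w,\\ (p,x)\models\mathsf E_{L,P}\varphi&\iff (p,x)\models[w]\varphi\text{ for some admissible }w.\end{aligned}$$
We also allow $P$ to be omitted, in which case all words in $L$ are admissible. Trace quantifiers may be nested, and may occur inside fixed points.

The logic $\mathcal L$ consists of the Boolean combinations of

- state sentences,
- MSO formulae whose free variables are trace variables, and
- *test quantifications* $\forall\bar Q\,(\rho\to\langle a\rangle\varphi)$, where $\rho$ is such an MSO formula and $\varphi$ is a state sentence.

A process $p$ satisfies a formula of $\mathcal L$ if it holds at $(p,\varepsilon)$.

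**Example 2.5.** Let $\mathrm{ready}_I=\bigwedge_{a\in I}\langle a\rangle\mathbf{tt}\wedge\bigwedge_{a\notin I}[a]\mathbf{ff}$. For regular $K$, let $[K]\varphi$ be the usual fixed-point formula stating that $[w]\varphi$ holds for all $w\in K$. The formula
$$\mathrm{at}(Q,\varphi)=\mu Y.\Big((Q\wedge\varphi)\vee\bigvee_a\langle a\rangle Y\Big)$$
says that some pair $(p',x)$ with $x\in Q$ is reachable and satisfies $\varphi$. Passing the test $t$ is expressed by
$$\mathrm{pass}(t)=\nu Y.\Big(\bigvee_I(Q_I\wedge\mathrm{ready}_I)\wedge\bigwedge_a(Q_a\to\langle a\rangle Y)\Big).$$
Finally, let $\mathcal S$ be a definable family of tests, and let the MSO sentence $\rho_I$ say that $I\in C(\varepsilon)$ for all $(D,C)\in\mathcal S$. Passing all tests in $\mathcal S$ is expressed by
$$\mathrm{All}_{\mathcal S}=\bigvee_I(\mathrm{ready}_I\wedge\rho_I)\ \wedge\ \bigwedge_a\forall t\,\big((t\in\mathcal S\wedge\varepsilon\in Q_a)\to\langle a\rangle\mathrm{pass}(t)\big).$$

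**Definition 2.6.** A formula without free variables is *$\uparrow$-characteristic*, *$\downarrow$-characteristic* or *$\equiv$-characteristic* for $p$ modulo $X$ if its models are exactly the processes $q$ with $p\lesssim_Xq$, with $q\lesssim_Xp$, or with $p\equiv_Xq$, respectively.

The first and third notions correspond to those in [AACI25]. The second describes refinement of a specification $p$.

### 2.3. Tools from automata theory

**Fact 2.7 ([Rab69, Tho97, Niw91]).** MSO over $\mathrm{Act}^*$ is decidable, and the following statements hold effectively.

1. A set of labellings of $\mathrm{Act}^*$ over a finite alphabet is definable iff a nondeterministic parity tree automaton recognizes it. If it is non-empty, it contains a regular labelling.
2. Definable sets of words are regular. Definable sets of finite trees are recognized by automata on finite trees.
3. It is decidable whether a definable set of labellings is finite.

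The members of a finite definable set of labellings are therefore regular and can be listed: extract a regular member, remove it, and repeat.

A *disjunctive automaton* has finitely many states, each with a priority, and an initial state. Its transitions have the form $(s,\lambda,(S_a)_{a\in\mathrm{Act}})$, where $\lambda$ is a set of propositions and each $S_a$ is a set of states. A *run* on a labelled tree assigns a transition to each node. The node must have label $\lambda$, and the set of states assigned to its $a$-children must be exactly $S_a$. On every infinite branch, the largest priority seen infinitely often must be even. Let $\|s\|$ be the class of labelled processes bisimilar to a tree with a run starting in $s$.

**Fact 2.8 ([JW95]).** For each μ-calculus sentence one can compute a disjunctive automaton, with initial state $s_0$, such that $\|s_0\|$ is its class of models.

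By the definition of runs, $q\in\|s\|$ iff some transition $(s,\lambda,(S_a)_a)$ *fits* $q$. This means that $q$ has label $\lambda$, each $a$-successor of $q$ lies in $\|s'\|$ for some $s'\in S_a$, and each such $\|s'\|$ contains an $a$-successor of $q$.

**Fact 2.9 ([Koz83, Koz88]).** Every μ-calculus sentence is effectively equivalent to a Boolean combination of propositions and sentences $\langle a\rangle\psi$. Every satisfiable μ-calculus sentence has a finite model.

Our games are played by Eve and Adam. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

**Fact 2.10 ([EJ91, Wal02]).** Suppose that each element $v$ of a set $V$ is given a family of subsets of $V\times\{0,\dots,d\}$. At $v$, Eve picks a set in the family. Adam picks a pair $(v',c)$ in that set, and play moves to $v'$ with priority $c$. Then Eve's winning region is
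$$\sigma_dX_d\cdots\sigma_0X_0.\,F(X_0,\dots,X_d).$$
Here $\sigma_c$ is $\nu$ for even $c$ and $\mu$ for odd $c$, and $F(\bar X)$ consists of the $v$ at which Eve can pick a subset of $\bigcup_cX_c\times\{c\}$.

## 3. An overview of the results

**Theorem 3.1.** From a formula $\Phi\in\mathcal L$ with free trace variables $\bar P$, one can compute an MSO formula $\mathrm{Sat}_\Phi(\bar P)$ that holds exactly for the values of $\bar P$ under which $\Phi$ is satisfiable. In particular, satisfiability and equivalence are decidable for $\mathcal L$.

**Theorem 3.2.** Let $X$ be a linear-time or branching-time semantics. For every finite process, one can compute $\uparrow$-, $\downarrow$- and $\equiv$-characteristic formulae in $\mathcal L$ modulo $X$.

**Theorem 3.3.** In each row of the following table, it is decidable whether the input is characteristic for some finite process. When it is, such a process can be computed.

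| Semantics | Input | Notions |
|---|---|---|
| any linear-time semantics | any formula of $\mathcal L$ without free variables | $\uparrow$, $\downarrow$, $\equiv$ |
| any branching-time semantics | any μ-calculus sentence | $\uparrow$, $\equiv$ |

The first two theorems also decide what can be inferred about a system from a successful preorder check.

**Corollary 3.4.** For each semantics $X$, given a finite process $p$ and a μ-calculus sentence $\varphi$, it is decidable whether all $q$ with $p\lesssim_Xq$ satisfy $\varphi$. The same holds for $q\lesssim_Xp$ and for $p\equiv_Xq$.

**The structure of the paper.** Sections 4, 5 and 6 prove Theorems 3.1, 3.2 and 3.3, respectively. Section 4 also shows that allowing test quantification inside fixed points destroys decidability.

## 4. The decidability of satisfiability

### 4.1. Look-ahead games

A *look-ahead game* has finitely many control states and finitely many *parameters*, which are subsets of $\mathrm{Act}^*$. It has $k$ *firm* pebbles and $\ell\in\{0,1\}$ *loose* pebbles. A position $(s,x,\pi)$ consists of a control state $s$, a *head* $x\in\mathrm{Act}^*$, and a partial map $\pi$ from pebbles to words $y\succeq x$. Pebbles in the domain of $\pi$ are *present*.

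Each control state has an owner, a priority and finitely many rules. A rule consists of a guard, an operation and a next control state. A guard is an MSO condition on the head, the pebbles and the parameters. The owner chooses a rule whose guard holds and performs its operation, which is one of the following.

- *Skip:* nothing changes.
- *Step $a$:* the head moves to $xa$, and the pebbles outside the subtree of $xa$ disappear.
- *Place $i$:* the owner puts pebble $i$, which must be absent, on any $y\succeq x$.
- *Lift:* the loose pebble is removed.

A set of positions is definable if it is given by one MSO formula for each control state and each set of present pebbles. These formulae may mention the parameters.

**Theorem 4.1.** Eve's winning region in a look-ahead game is effectively definable, by formulae that work for all values of the parameters.

The region is a fixed point over *tuples* of words, which MSO cannot express directly. We will group moves into stages so that all the relevant sets of tuples are determined by colourings of $\mathrm{Act}^*$.

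Call a guard *local* if it is a Boolean combination of the conditions "$x\in P$", "pebble $i$ is present" and "$\pi(i)=x$".

**Lemma 4.2.** For given $k$ and $\ell$, it suffices to prove Theorem 4.1 for games with local guards.

*Proof.* Let $\gamma$ be a guard. Take a parity tree automaton for $\gamma$, reading the parameters and marks for the head and the pebbles. For each automaton state $r$, define a new parameter $K_r$. It contains $x$ if there is an accepting partial run on the unmarked tree outside the subtree of $x$ that reaches $x$ in state $r$. This set is definable from the old parameters.

All marks lie in the subtree of the head. Hence $\gamma$ holds iff that marked subtree is accepted from some $r$ with $x\in K_r$. In the usual acceptance game, Eve chooses $r$ and the transitions, and Adam chooses directions. This game needs only skips, steps and local guards, and Eve wins it iff $\gamma$ holds.

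Now let the owner propose any rule, and let the opponent either accept or challenge it. A challenge starts the acceptance game for $\gamma$ if the owner is Eve, and for $\neg\gamma$ if the owner is Adam. Intermediate states get priority $0$. Eve wins from the same original positions as before, and no pebble has been added. Finally, substitute the definitions of the $K_r$ into the resulting formulae. ∎

Fix a game with local guards and priorities in $\{0,\dots,d\}$. A *checkpoint* is a position without a loose pebble. For a checkpoint $v=(s,x,\pi)$, let
$$B(v)=\{x\}\cup\{u: x\preceq u\preceq\pi(i)\text{ for some present pebble }i\}.$$
An *exit* is a word $ua\notin B(v)$ with $u\in B(v)$. The *first phase* of a play from $v$ lasts until the head reaches an exit. Its *outcome* is the position reached, paired with the largest priority seen in the phase.

Eve can *force* a part of a play into a set $H$ of outcomes if she has a strategy under which every play either completes that part with an outcome in $H$, or never completes it and is won by her. Let $\mathrm{Pre}(H)$ be the set of checkpoints from which she can force the first phase into $H$.

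**Lemma 4.3.** Assume Theorem 4.1 for games with fewer than $k$ firm pebbles and with $\ell$ loose ones. One can compute a finite set $\Theta$ and a definition of a set $W_Z$ of checkpoints, with a colouring $Z:\mathrm{Act}^*\to\Theta$ as an additional parameter, such that the following holds. For *every* set $H$ of outcomes there is a colouring $Z_H$, first-order definable from $H$ by fixed formulae, with $\mathrm{Pre}(H)=W_{Z_H}$.

*Proof.* We summarize the pebbles below each exit by a finite type.

*Types.* Let $\pi$ be a partial placement of pebbles in the subtree of a word $u$. Write $\pi^-$ for $\pi$ without the loose pebble, and $\pi[i\mapsto y]$ for $\pi$ with $i$ added at $y$. By recursion on the number of firm pebbles missing from $\pi$, define
$$\begin{aligned}
o(u,\pi)&=\big(\mathrm{dom}\,\pi,\ \{(s,c):((s,u,\pi),c)\in H\}\big),\\
e(u,\pi)&=\Big(o(u,\pi),\ \big(\{\mathrm{tp}(u,\pi[i\mapsto y]):y\succeq u\}\big)_{i\text{ firm},\ i\notin\mathrm{dom}\,\pi}\Big),\\
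\mathrm{tp}(u,\pi)&=\big(e(u,\pi),\ e(u,\pi^-),\ \{e(u,\pi^-[\mathrm{loose}\mapsto y]):y\succeq u\}\big).
\end{aligned}$$
If $\ell=0$, put $\mathrm{tp}=e$ instead. All types belong to a computable finite set $\Theta$ that does not depend on $H$. Having a given type is a first-order property of $(u,\pi)$, in terms of $H$ and $\preceq$. Let $Z_H(u)=\mathrm{tp}(u,\emptyset)$.

From $\mathrm{tp}(u,\pi)$ alone one can read off:

- the value $o(u,\pi)$;
- the type $\mathrm{tp}(u,\pi^-)$;
- for each pebble $i\notin\mathrm{dom}\,\pi$, the set of types obtainable by placing $i$ in the subtree of $u$.

For the loose pebble, lifting turns $(e_1,e_2,M)$ into $(e_2,e_2,M)$. Placing turns $(e_2,e_2,M)$ into any $(e',e_2,M)$ with $e'\in M$.

*The abstract game.* Fix a checkpoint $v$ and a colouring $Z$. Play the first phase from $v$, but represent each pebble in the subtree of an exit $u$ by a pebble on $u$ itself. Each exit carries a type, initially $Z(u)$. A player who places a pebble on an exit also chooses one of the obtainable types. Lifting updates the type as above. When the head steps to an exit, with control state $s$ and largest priority so far $c$, the game stops. Eve wins iff $(s,c)$ is listed in the $o$-component of that exit's type.

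Suppose that $Z=Z_H$. While the head is in $B(v)$, the abstraction preserves all local guards. It also preserves the effect of steps, since the subtree of an exit either lies below the new head or is disjoint from the subtree of the new head. By the three properties of types, each concrete move has a matching abstract move, and conversely. Owners, priorities and final verdicts agree. Thus Eve wins the abstract game iff $v\in\mathrm{Pre}(H)$.

For arbitrary $Z$, let $W_Z$ be the set of checkpoints whose abstract game Eve wins. It remains to define $W_Z$.

*Definability.* If $v$ has no pebbles, then $B(v)=\{x\}$. The abstract game is then finite. It is determined by the control state, the parameters containing $x$, and the colours of the children of $x$. Its winner is therefore definable.

Otherwise, regard the locations of the pebbles of $v$ as singleton parameters. These old pebbles are firm, so at least one of them is present whenever the head is in $B(v)$. Hence at most $k-1$ newly placed firm pebbles are present at any time. We simulate them by $k-1$ pebbles, keeping their names in the control state. The control state also keeps the largest priority so far and the types of the occupied exits. An unoccupied exit below the head has type $Z(u)$.

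MSO guards can check that a placement lies in $B(v)$ or on an exit, compare pebbles, and read $Z$. A player who makes any other placement loses. The abstract game is thus a single look-ahead game with $k-1$ firm and $\ell$ loose pebbles, with the old locations and $Z$ among its parameters. The assumption defines its winner. ∎

*Proof of Theorem 4.1.* We use induction on $2k+\ell$. By Lemma 4.2, we may assume that guards are local.

After a first phase, let the *second phase* last until the loose pebble is absent. This phase is empty if the pebble is absent already. The two phases form a *stage*, which leads from a checkpoint to a checkpoint. Its outcome is the new checkpoint, paired with the largest priority seen in the stage.

For sets $X_0,\dots,X_d$ of checkpoints, let $F(\bar X)$ be the set of checkpoints from which Eve can force a stage into $\bigcup_cX_c\times\{c\}$. We can view the game as one in which Eve repeatedly chooses a strategy for the next stage, winning all plays that do not complete it, and Adam chooses an outcome of that strategy. By Fact 2.10, the set of winning checkpoints is
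$$W=\sigma_dX_d\cdots\sigma_0X_0.\,F(\bar X).$$

Let $H(\bar X)$ consist of the pairs $(v,c)$ such that, from $v$, Eve can force the second phase to end in $X_{\max(c,c')}$, where $c'$ is the largest priority of that phase (and $c'=0$ if it is empty). Then $F(\bar X)=\mathrm{Pre}(H(\bar X))$. We draw two conclusions.

(i) *Every value of $F$ has the form $W_Z$.* This is Lemma 4.3.

(ii) *If the $X_c$ are definable, then so is $F(\bar X)$, uniformly in their parameters.* During a non-empty second phase, the loose pebble never moves and can be treated as a singleton parameter. That phase is therefore a look-ahead game with $k$ firm pebbles and no loose one, whose final condition is checked by a guard. By induction, $H(\bar X)$ is definable. For an empty second phase, this is immediate. Hence $Z_{H(\bar X)}$ and $F(\bar X)$ are definable.

Put $F_{-1}=F$ and $F_j=\sigma_jX_j.F_{j-1}$. We show by induction on $j$ that (i) and (ii) hold for $F_j$. Every fixed point of $X_j\mapsto F_{j-1}(X_j,X_{j+1},\dots,X_d)$ is a value of $F_{j-1}$, and so has the form $W_Z$. This gives (i). The least and greatest fixed points are the intersection and the union, respectively, of all $W_Z$ such that
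$$F_{j-1}(W_Z,X_{j+1},\dots,X_d)=W_Z .$$
MSO can quantify over $Z$, which gives (ii).

Thus $W=F_d$ is definable. Any other position is winning iff Eve can force the play to reach $W$ at the first moment when the loose pebble is absent. This condition is definable as in (ii). ∎

### 4.2. Satisfiability for state sentences

**Proposition 4.4.** Theorem 3.1 holds for every state sentence $\varphi$.

*Proof.* Put $\varphi$ in negation normal form. For each subformula $\eta$ beginning with $\mathsf A$ or $\mathsf E$, let $\psi_\eta$ be its argument, and introduce fresh propositions $h_\eta$ and $m_\eta$. Write $\psi^\circ$ for $\psi$ with every outermost such subformula $\eta$ replaced by $h_\eta$. Treating trace variables as propositions, we obtain the μ-calculus sentence
$$\theta=\varphi^\circ\wedge[\mathrm{Act}^*]\bigwedge_\eta(m_\eta\to\psi_\eta^\circ).$$
Fix values of $\bar P$. Call a labelled tree *good* if:

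- its root satisfies $\theta$;
- a node with trace $x$ carries $P$ iff $x\in P$;
- every node carrying $h_\eta$ satisfies the formula obtained from $\eta$ by replacing its argument with $m_\eta$.

The sentence $\varphi$ is satisfiable iff a good tree exists. Given a model, unravel it, and let $h_\eta$ and $m_\eta$ record the truth of $\eta$ and $\psi_\eta$. Conversely, in a good tree, induction on the nesting of quantifiers shows that $m_\eta$ implies $\psi_\eta$ and $h_\eta$ implies $\eta$. This uses the fact that the propositions $h_\eta$ occur positively. Hence the root satisfies $\varphi$.

Take a disjunctive automaton for $\theta$. Goodness is invariant under bisimilarity, so we need only consider good trees with a run from $s_0$.

*The game.* For each $\eta=\mathsf E_{L,P}\psi$, fix a deterministic word automaton for $L$. Provide as many firm *$\eta$-pebbles* as it has states. There is also one loose pebble. The game starts in $s_0$, with head $\varepsilon$ and no pebbles. A round in state $s$ with head $x$ has the priority of $s$ and proceeds as follows.

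1. Eve chooses a transition $(s,\lambda,(S_a)_a)$ such that $P\in\lambda$ iff $x\in P$, for each trace variable $P$.
2. For each $\mathsf E$-formula $\eta$, she may place one $\eta$-pebble. If $h_\eta\in\lambda$, some $\eta$-pebble must now lie on $xw$, with $w$ admissible for $\eta$ at $x$. If an $\eta$-pebble lies on $x$, then $m_\eta\in\lambda$ must hold. She loses if either requirement fails.
3. Adam chooses one of two options.
   - He lifts the loose pebble, if present, and chooses $a$ and $s'\in S_a$.
   - He *pursues*. To do so, he either keeps the loose pebble, if present, or places it afresh, lifting it first if necessary. In the latter case he chooses an $\mathsf A$-formula $\eta$ with $h_\eta\in\lambda$ and a word $w$ admissible for $\eta$ at $x$. He puts the pebble on $xw$ and tags it with $\eta$. If the pebble is on $x$, the game stops, and Eve wins iff $m_\eta\in\lambda$ for its tag $\eta$. Otherwise, let $a$ be the first action on the way to it. Eve chooses $s'\in S_a$.
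4. The head steps to $xa$, and the next round begins in $s'$.

This is a look-ahead game with parameters $\bar P$. By Theorem 4.1, it suffices to show that Eve wins iff a good tree exists.

*From a strategy to a tree.* Take as nodes the finite plays, consistent with a winning strategy of Eve, that end just before step 3. Each choice of Adam that continues the game gives a child. Label each node by its $\lambda$.

Adam's first option ensures that all states in $S_a$ occur among the $a$-children. Every infinite branch is a play won by Eve. Thus the chosen transitions form a run, and the root satisfies $\theta$.

Suppose that a node with head $x$ carries $h_\eta$. If $\eta$ is an $\mathsf E$-formula, step 2 gives an $\eta$-pebble on $xw$ with $w$ admissible. This pebble survives along *every* $w$-path from the node, so all those paths end in $m_\eta$. If $\eta$ is an $\mathsf A$-formula and $w$ is admissible, Adam can place the loose pebble on $xw$ and pursue it to the end. This yields a $w$-path ending in $m_\eta$. The tree is good.

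*From a tree to a strategy.* Eve follows a branch of a good tree and plays the transitions of its run. She maintains the following invariant at the current node, whose trace is $x$.

- For each $\eta$-pebble on a word $xw$, all $w$-paths from the node end in $m_\eta$.
- If the loose pebble is on $xw$ with tag $\eta$, some $w$-path from the node ends in $m_\eta$.

She places an $\eta$-pebble only when $h_\eta\in\lambda$ and no present $\eta$-pebble meets the first requirement of step 2. Goodness then supplies a suitable word. Goodness also gives the invariant whenever Adam places the loose pebble. When he pursues, Eve follows a witnessing path. Otherwise, she moves to an $a$-child with state $s'$. This strategy wins provided that she never runs out of pebbles.

Fix $\eta=\mathsf E_{L,P}\psi$, and imagine that the supply of $\eta$-pebbles is unlimited. To a present pebble that was placed when the head was at $x_1$, associate the state that the automaton for $L$ reaches on $x_1^{-1}x$. We claim that these states are pairwise distinct.

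Suppose that two present pebbles have the same state. They were placed at heads $x_1\prec x_2\preceq x$. Let the older one lie on $y\succeq x$. Then $y\in P$ and $(x_1^{-1}x)(x^{-1}y)\in L$. Equality of the states gives $(x_2^{-1}x)(x^{-1}y)\in L$. Hence $x_2^{-1}y$ was admissible at $x_2$, and Eve would not have placed the younger pebble. This proves the claim, so her supply suffices. ∎

### 4.3. Satisfiability for $\mathcal L$

*Proof of Theorem 3.1.* We first show that, at $(p,\varepsilon)$, every state sentence is equivalent to a Boolean combination of MSO formulae and test quantifications. We use induction on the nesting of trace quantifiers.

Apply Fact 2.9, treating the outermost quantified subformulae as propositions. An atom $P$ becomes $\varepsilon\in P$. A sentence $\langle a\rangle\psi$ is a test quantification without quantified variables. Finally, $\mathsf A_{L,P}\psi$ is equivalent to
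$$(\varepsilon\in L\cap P\to\psi)\ \wedge\ \bigwedge_a\forall Q\,\big(\rho_a(Q)\to\langle a\rangle\mathrm{at}(Q,\psi)\big),$$
where $\rho_a(Q)$ says that $Q=\{aw\}$ for some $aw\in L\cap P$. The induction hypothesis applies to the first occurrence of $\psi$.

The negation of a test quantification has the form $\exists\bar Q(\rho\wedge[a]\beta)$. After renaming variables apart, $\Phi$ is therefore equivalent to a finite disjunction of formulae
$$\exists\bar Q\,\Big(\rho\wedge\bigwedge_a[a]\beta_a\wedge\bigwedge_j\forall\bar Q_j\,(\rho_j\to\langle a_j\rangle\psi_j)\Big),$$
where the $\beta_a$ and $\psi_j$ are state sentences, and no $\bar Q_j$ occurs in any $\beta_a$. Such a formula is satisfiable iff
$$\exists\bar Q\,\Big(\rho\wedge\bigwedge_j\forall\bar Q_j\,\big(\rho_j\to\mathrm{Sat}_{\langle a_j\rangle(\beta_{a_j}\wedge\psi_j)}\big)\Big).$$
Necessity is clear. For sufficiency, fix a witness $\bar Q$. For each $j$ and each value of $\bar Q_j$ satisfying $\rho_j$, choose $q$ with $(q,a_j)\models\beta_{a_j}\wedge\psi_j$. Give a new root an $a_j$-transition to each chosen $q$, and no other transitions. This root is a model. By Proposition 4.4, the displayed condition is an MSO formula. ∎

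### 4.4. Test quantification inside fixed points

The separation between the two kinds of quantifier in Definition 2.4 is needed.

**Proposition 4.5.** Over seven actions, satisfiability is undecidable for the μ-calculus with atoms stating that the current process passes all tests in $\mathcal S$, where $\mathcal S$ is a definable family of failure-trace tests.

*Proof.* Use the actions $a$, $k_j$ and $m_{j,c}$, for $j\in\{0,1\}$ and $c\in\{1,2\}$. Negating a suitable atom expresses the following property $G_{j,c}$: for some $n\ge2$, every $a$-path of length $n$ on which $k_j$ is disabled after the first state ends in a state enabling $m_{j,c}$.

A *probe* is an infinite $a$-path on which, at positive positions, $k_0$ and $k_1$ are disabled and each $m_{j,c}$ is enabled exactly once. Given a two-counter machine, we require an infinite $a$-path $p_0p_1\cdots$, together with machine transitions $\delta_0\delta_1\cdots$ that follow the control graph from the initial state.

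For $j=i\bmod2$, the state $p_i$ must enable $k_j$, disable $k_{1-j}$, satisfy $G_{j,1}$ and $G_{j,2}$, and start a probe. Let $d_i^c$ and $e_i^c$ be the positive positions of $m_{j,c}$ and $m_{1-j,c}$ on that probe. We require that:

- $d_0^c=2$;
- $d_i^c=2$ if $\delta_i$ needs counter $c$ to be zero, and $d_i^c>2$ if it needs it to be positive;
- $d_{i+1}^c=e_{i+1}^c+1+\Delta$ if $\delta_i$ adds $\Delta\in\{-1,0,1\}$ to counter $c$.

Each condition is an ω-regular property of a single probe. The whole requirement is therefore expressible, with $j$ and the current and previous transitions kept in fixed-point variables.

In any model, the witness $n$ for $G_{j,c}$ at $p_i$ equals $d_i^c$, by the probe of $p_i$. It also equals $e_{i+1}^c+1$, by the probe of $p_{i+1}$. Thus the numbers $d_i^c-2$ are the counter values of an infinite run from zero.

Conversely, an infinite run gives a model consisting of the main path and disjoint probes, with all other actions leading to a deadlock. Apart from the two paths just considered, every $a$-path of length at least two from $p_i$ visits $p_{i+2}$, which enables $k_j$. So $G_{j,c}$ holds at $p_i$. The sentence is thus satisfiable iff the machine has an infinite run, which is undecidable. ∎

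## 5. Characteristic formulae for finite processes

For a regular language $L$, put
$$\mathrm{sub}_L=[\mathrm{Act}^*\setminus L]\mathbf{ff},\qquad \mathrm{sup}_L=\mathsf A_L\mathbf{tt}.$$
These say that $\mathrm{tr}(q)\subseteq L$ and that $L\subseteq\mathrm{tr}(q)$, respectively.

To handle possible worlds, let $PW_f$ be the family of restrictions of $PW$-tests to finite, non-empty, prefix-closed domains.

**Lemma 5.1.** For every $q$, the set $O_{PW_f}(q)$ consists of the finite restrictions of the tests in $O_{PW}(q)$. If $p$ is finite, then $q\lesssim_{PW}p$ iff $q\lesssim_{PW_f}p$.

*Proof.* A witness $(q_x)$ for a test in $PW_f$ extends to a witness for a possible world: repeatedly choose an $a$-successor $q_{xa}$ for each $a\in I(q_x)$ that lacks one. This gives the first claim, and hence one direction of the second. For the other direction, König's lemma shows that a finite process passes a test if it passes all its finite restrictions. ∎

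*Proof of Theorem 3.2.* Let $p$ be finite. It suffices to give $\uparrow$- and $\downarrow$-characteristic formulae, since their conjunction is $\equiv$-characteristic.

*Test semantics.* The set $O=O_{\mathcal T}(p)$ is definable, because MSO can guess the states $p_x$. So $\mathrm{All}_O$ is $\uparrow$-characteristic.

For the other formula, Lemma 5.1 lets us assume that the tests in $\mathcal T$ are finite. Take an automaton on finite trees for $\mathcal T\setminus O$. Its transitions have the form $(s,C,J,(s_a)_{a\in J})$, where $C$ is the constraint at a node and $J$ is the set of actions leading to its children. Consider the equations
$$Y_s=\bigvee_{(s,C,J,(s_a))}\Big(\bigvee_{I\in C}\mathrm{ready}_I\wedge\bigwedge_{a\in J}\langle a\rangle Y_{s_a}\Big).\tag{1}$$
In their least solution, $Y_s$ holds exactly at the processes passing some test accepted from $s$. The conjunction of $\neg Y_s$ over the initial states $s$ is therefore $\downarrow$-characteristic.

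*Futures semantics.* Let $\mathcal M$ be the finite family of trace sets of states of $p$. For $L\in\mathcal M$, let $K_L$ be the regular set of words leading from $p$ to a state with trace set $L$. For $\mathcal N\subseteq\mathcal M$, let $K_{\mathcal N}$ be the regular set of words $w$ with $\{L:w\in K_L\}=\mathcal N$. The two formulae are
$$\bigwedge_{L\in\mathcal M}\mathsf A_{K_L}(\mathrm{tr}\sqsubseteq L)\qquad\text{and}\qquad\bigwedge_{\mathcal N\subseteq\mathcal M}[K_{\mathcal N}]\bigvee_{L\in\mathcal N}(L\sqsubseteq\mathrm{tr}),$$
where the comparisons are written using $\mathrm{sub}_L$ and $\mathrm{sup}_L$.

*Branching-time semantics.* We use the standard construction [SI94, AILS12]. For a state $r$ of $p$, let $c_r$ and $c'_r$ define the processes $q$ for which $(r,q)$ and $(q,r)$, respectively, meet the constraint of $X$. The greatest solutions of
$$U_r=c_r\wedge\bigwedge_{r\xrightarrow a r'}\langle a\rangle U_{r'},\qquad V_r=c'_r\wedge\bigwedge_a[a]\bigvee_{r\xrightarrow a r'}V_{r'}$$
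define $\{q:r\lesssim_Xq\}$ and $\{q:q\lesssim_Xr\}$. The constraints are expressed using $\mathrm{ready}_I$ for $CS$ and $RS$, by $\mathrm{sub}_{\mathrm{tr}(r)}\wedge\mathrm{sup}_{\mathrm{tr}(r)}$ for $TS$, and by induction on $n$ for $nS$. For bisimilarity, put both modal clauses in one equation. ∎

For $TS$, the conjunct $\mathrm{sup}_{\mathrm{tr}(r)}$ can be dropped from $U_r$, since simulation implies trace inclusion. So all branching-time $\uparrow$-characteristic formulae lie in the μ-calculus. Linear time is different.

**Proposition 5.2.** If a μ-calculus sentence $\varphi$ is $\uparrow$-characteristic for a finite process $p$ modulo a decorated-trace semantics, then $p$ is loop-free.

*Proof.* Let $q$ be the sum, over $n\ge1$, of the unravellings of $p$ cut at depth $n$. Then $q$ passes every finite test that $p$ passes, so $q\models\varphi$. Since $q$ has no infinite path, $\varphi\wedge\mu Y.\bigwedge_a[a]Y$ is satisfiable. By Fact 2.9 it has a finite model $q'$, which has finitely many traces. From $p\lesssim_Xq'$ we get $\mathrm{tr}(p)\subseteq\mathrm{tr}(q')$, so $p$ has no loop. ∎

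## 6. Deciding characteristic formulae

By Theorems 3.1 and 3.2, we can decide whether $\Phi$ is characteristic for a *given* finite process. To prove Theorem 3.3, it therefore suffices to compute from $\Phi$ a number $N$ with the following property:

> If $\Phi$ is characteristic for a finite process $p$, then $p$ is $\equiv_X$-equivalent to a process with at most $N$ states.

We can then try all processes of that size.

### 6.1. Test semantics

For the notions $\uparrow$ and $\equiv$, put
$$O=\{t\in\mathcal T:\Phi\wedge\neg\mathrm{pass}(t)\text{ is unsatisfiable}\}.$$
For $\downarrow$, put
$$O=\{t\in\mathcal T:\Phi\wedge\mathrm{pass}(t)\text{ is satisfiable}\}.$$
By Theorem 3.1, $O$ is effectively definable. If $\Phi$ is characteristic for $p$, then $p$ is a least or a greatest model of $\Phi$, as the case may be. Hence $O=O_{\mathcal T}(p)$.

For possible worlds, we replace $\mathcal T$ by $PW_f$ and $O$ by the definable set of finite restrictions of its members. Lemma 5.1 justifies this. So assume that all tests in $\mathcal T$ are finite, and compute an automaton on finite trees for $\mathcal T\setminus O$. The next lemma gives $N$.

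**Lemma 6.1.** If $\mathcal T\setminus O_{\mathcal T}(p)$ is recognized by an automaton on finite trees with $n$ states, then $p$ is $\equiv_{\mathcal T}$-equivalent to a process with at most $2^{|\mathrm{Act}|(n+1)}$ states.

*Proof.* Let $Y_s$ be as in (1). Identify two states of $p$ if they have the same initial actions and satisfy the same formulae $\langle a\rangle Y_s$. Put $[q]\xrightarrow a[q']$ whenever $q\xrightarrow a q'$. The quotient has the stated size. The quotient map preserves transitions and initial actions, so $[p]$ passes every test that $p$ passes.

We claim that, if $[q]$ passes a test accepted from $s$, then $q\models Y_s$. We use induction on the test. Let $(s,C,J,(s_a))$ be the transition used at its root. Then $I(q)\in C$.

For $a\in J$, there are $q_1\in[q]$ and $q_1\xrightarrow a q_2$ such that $[q_2]$ passes the subtest below $a$. By induction, $q_2\models Y_{s_a}$. Thus $q_1$, and hence $q$, satisfies $\langle a\rangle Y_{s_a}$. Equation (1) now gives the claim.

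Since $p$ passes no test in $\mathcal T\setminus O_{\mathcal T}(p)$, neither does $[p]$. ∎

The lemma does not assume that $p$ is finite. Thus, for a definable family of finite tests, a formula of $\mathcal L$ that is characteristic for any process is characteristic for a finite one.

### 6.2. Possible and impossible futures

Code a pair $(w,L)$ by $Q=\{w\}$ and $P=wL$. At $(q,w)$, the formula $[\mathrm{Act}^*]P$ says that $\mathrm{tr}(q)\subseteq L$, and $\mathsf A_{\mathrm{Act}^*,P}\mathbf{tt}$ says that $L\subseteq\mathrm{tr}(q)$. Using $\mathrm{at}(Q,\cdot)$, we obtain a state sentence expressing that $(w,L)$ belongs to the set $\mathrm{Fut}$ of the initial process.

As in Section 6.1, we can therefore compute from $\Phi$ a definable set $O$ of pairs that equals $\mathrm{Fut}(p)$ whenever $\Phi$ is characteristic for $p$. Let $M(w)$ be the set of $\sqsubseteq$-minimal $L$ with $(w,L)\in O$. Minimality is expressible in MSO, so a tree automaton recognizes the codes of the pairs with $L\in M(w)$.

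The family $\mathcal M=\bigcup_wM(w)$ consists of the subtrees of these codes at the marked node. It is definable too: start the automaton in any state that some accepting run assigns to the marked node.

If $O=\mathrm{Fut}(p)$ for a finite $p$, then $\mathcal M$ consists of trace sets of states of $p$. So we reject if $\mathcal M$ is infinite. Otherwise, Fact 2.7 lets us list its members, which are regular. The family
$$\mathcal K=\{x^{-1}L:x\in\mathrm{Act}^*,\ L\in\mathcal M\}$$
is then finite. Each set $\{w:L\in M(w)\}$ is definable, and hence regular. We compute a deterministic word automaton, with $n$ states, initial state $r_0$ and transition function $\delta$, whose states $r$ have outputs $M_r$ such that $M_{\delta(r_0,w)}=M(w)$.

**Lemma 6.2.** If $p$ is finite and $\mathrm{Fut}(p)=O$, then some process with at most $2^{|\mathcal K|+n}$ states has the same set $\mathrm{Fut}$.

*Proof.* Since $p$ is finite, $(w,L)\in O$ iff $L'\sqsubseteq L$ for some $L'\in M(w)$. For a state $q$ of $p$, put
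$$\begin{aligned}\alpha(q)&=\{K\in\mathcal K:\mathrm{tr}(q)\subseteq K\},\\ \beta(q)&=\{r:\text{whenever }q\xrightarrow w q',\text{ some }L\in M_{\delta(r,w)}\text{ has }L\sqsubseteq\mathrm{tr}(q')\}.\end{aligned}$$
Take the quotient that identifies states with equal $\alpha$ and $\beta$. It has the stated size.

If $q\xrightarrow a q'$, then $K\in\alpha(q)$ implies $a^{-1}K\in\alpha(q')$, and $r\in\beta(q)$ implies $\delta(r,a)\in\beta(q')$. Both implications carry over to transitions of the quotient.

Every member of $\alpha(q)$ contains $\varepsilon$. So the first implication gives, by induction on the length of traces,
$$\mathrm{tr}(q)\subseteq\mathrm{tr}([q])\subseteq K\qquad\text{for all }K\in\alpha(q).$$
For $L\in\mathcal M$, each of the statements $\mathrm{tr}(q)\sqsubseteq L$ and $L\sqsubseteq\mathrm{tr}(q)$ therefore remains true when $q$ is replaced by $[q]$.

If $L\in M(w)$, then $p\xrightarrow w q$ for some $q$ with $\mathrm{tr}(q)\sqsubseteq L$. Hence $(w,L)\in\mathrm{Fut}([p])$, and it follows that $O\subseteq\mathrm{Fut}([p])$.

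Conversely, let $[p]\xrightarrow w[q]$. We have $r_0\in\beta(p)$, so the second implication gives $\delta(r_0,w)\in\beta(q)$. Some $L\in M(w)$ thus satisfies $L\sqsubseteq\mathrm{tr}(q)$, and hence $L\sqsubseteq\mathrm{tr}([q])$. Therefore $\mathrm{Fut}([p])\subseteq O$. ∎

### 6.3. Branching-time semantics

Let the input be a μ-calculus sentence $\varphi$. We reject if it is unsatisfiable. If $\varphi$ is $\equiv$-characteristic for $p$, then all its models are equivalent to $p$. So it suffices to find one finite model, which exists by Fact 2.9. This also settles bisimilarity.

It remains to treat $\uparrow$ for the preorders in Definition 2.1. We first discard dominated successors, as in simulation-based minimization [BG03].

**Lemma 6.3.** Let $p$ be finite. On the $\equiv_X$-classes of its states, put $[r]\xrightarrow a[r']$ when $r'$ is a $\lesssim_X$-maximal $a$-successor of $r$. Then $r\equiv_X[r]$ for every state $r$.

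*Proof.* Equivalent states have the same classes of maximal successors, and every successor lies below a maximal one. Hence
$$\{(q,[r]):q\lesssim_Xr\}\qquad\text{and}\qquad\{([r],q):r\lesssim_Xq\}$$
are simulations. So $r\equiv_S[r]$, and $r$ and $[r]$ have the same initial actions and traces. The two relations therefore meet the constraint when $X$ is $S$, $CS$, $RS$ or $TS$.

For $X=nS$, we prove $r\equiv_{jS}[r]$ by induction on $j\le n$. Let $j\ge2$. For a pair in either relation we have $q\equiv_{(j-1)S}r\equiv_{(j-1)S}[r]$. Both relations thus meet the constraint of $jS$. ∎

The last lemma adapts to automata an idea used for nested simulations in [AACI25]: a maximal successor of a least model must be forced by a single existential requirement.

**Lemma 6.4.** If $\varphi$ is $\uparrow$-characteristic for a finite process $p$ and has a disjunctive automaton with $n$ states, then at most $n$ classes are reachable from $[p]$ in Lemma 6.3.

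*Proof.* Call a state $r$ of $p$ *least for* an automaton state $s$ if $r$ is equivalent to some member of $\|s\|$ and lies below all its members. States that are least for the same $s$ are equivalent, and $p$ is least for $s_0$. It is thus enough to show that, if $r$ is least for $s$, then each maximal $a$-successor $r'$ of $r$ is least for some state.

Choose $m\in\|s\|$ with $m\equiv_Xr$, and a transition from $s$ that fits $m$, with sets $(S_b)_b$. We claim that, for some $s'\in S_a$, all members of $\|s'\|$ lie above $r'$.

Otherwise, choose $q_{s'}\in\|s'\|$ with $r'\not\lesssim_Xq_{s'}$ for each $s'\in S_a$. Form a new root whose $a$-successors are these processes, and whose $b$-successors for $b\ne a$ are those of $m$. The same transition fits this root, so it belongs to $\|s\|$. But it cannot match $r\xrightarrow a r'$, which contradicts that $r$ is least for $s$.

Take $s'$ as in the claim. Some $a$-successor $m'$ of $m$ belongs to $\|s'\|$. Since $m\lesssim_Xr$, there is an $a$-successor $r''$ of $r$ with
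$$r'\lesssim_Xm'\lesssim_Xr''.$$
By maximality, $r'\equiv_Xm'$. Hence $r'$ is least for $s'$. ∎

Lemmas 6.3 and 6.4 give the required bound, which completes the proof of Theorem 3.3. ∎

## 7. Conclusions

For every semantics in the spectrum, one can decide whether a μ-calculus model-checking problem is a preorder or equivalence check against a finite process. One decidable logic contains the characteristic formulae of all finite processes in all these semantics.

Several questions remain open. No elementary complexity bound holds for $\mathcal L$, since it contains MSO, but we have not determined the complexity of recognition for μ-calculus inputs. For the branching-time semantics, we have not treated $\downarrow$-characteristic formulae or inputs from the whole of $\mathcal L$. We do not know whether satisfiability stays decidable when the arguments of trace quantifiers may contain free fixed-point variables. Finally, our formulae are interpreted over arbitrary processes, and $\mathcal L$ lacks the finite model property, as $\mathsf A_{a^*}\mathbf{tt}\wedge\mu Y.[a]Y$ shows. Its finite satisfiability problem is a separate question.
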